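\documentclass[prl,reprint,amsmath,amssymb,aps,twocolumn]{revtex4}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\begin{document}

\title{From factorized worldsheet scattering to a Lax connection\\ in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-to-two scattering on the long GKP string in a general type II background $AdS_n\times Y$, allowing warping, NSNS flux and massless fermions, and assuming no isometry of $Y$. For $n\geq4$ we show that factorization forces the suitably normalized square of the Ramond-Ramond bispinor to be a projector at every critical point of the warp factor. Einstein's equations fix its rank. This excludes all source-free $AdS_{n\geq6}$ backgrounds with a regular critical point, whether or not they are supersymmetric. For constant warping we also obtain a converse: the amplitude for two internal bosons to produce two fermions is the curvature of a connection with a spectral parameter, so its vanishing gives a Lax pair. In particular, every unwarped $AdS_5$ or $AdS_4$ string with factorized scattering obeys the classical equations of $AdS_5\times S^5$ or $AdS_4\times\mathbb{CP}^3$, to first order in the fermions.
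\end{abstract}

\maketitle

\section{Introduction}

The planar spectrum of a few AdS/CFT pairs \cite{Maldacena} can be computed exactly because the string sigma model is integrable \cite{review}. The known examples are $AdS_5\times S^5$ \cite{BPR}, $AdS_4\times\mathbb{CP}^3$ \cite{AF,Stefanski,SW}, some lower-dimensional cases \cite{BSZ,Wiso}, and their duals and deformations. One would like to understand why the list is so short.

A practical test, developed by Wulff \cite{W0,W1}, rests on the fact that a factorized S-matrix preserves the set of masses in every collision \cite{ZZ}. In \cite{W1} two AdS bosons were scattered into two fermions on the BMN string, and the high-energy limit gave a necessary condition on the Ramond-Ramond (RR) fluxes. That condition requires an isometry with a geodesic orbit and a restricted NSNS flux. It may be corrected when there are massless fermions, and it is empty when the fermions have the same mass as the AdS bosons. Scattering of two internal bosons into fermions was added in \cite{W2}, which completed the classification of integrable symmetric spaces with $n>2$. In \cite{W3} bosonic scattering on the GKP string \cite{GKP} was used to constrain the warp factor. This excludes the supersymmetric $AdS_6$ and $AdS_7$ solutions with a regular critical point, but gives nothing for constant warping. Tree-level tests continue to be applied to individual models \cite{CPS,LS}. All of these are necessary conditions only.

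Here we combine the processes of \cite{W1,W2} with the vacuum of \cite{W3}. As in those papers, our criterion for factorization is that tree-level two-to-two amplitudes vanish when they change the set of masses. We use three processes:
\begin{enumerate}
\item[(I)] two AdS bosons $\to$ two fermions or two internal bosons,
\item[(II)] AdS boson and massive fermion $\to$ internal boson and massless fermion,
\item[(III)] two internal bosons $\to$ two massive fermions.
\end{enumerate}
The two massless particles in (II) and (III) move in opposite directions, and no propagator goes on shell. The ambiguities of purely massless amplitudes \cite{HLT} therefore do not arise.

Let $\Pi$ be the square of the RR bispinor defined in (\ref{eq:Pi}). We derive the following results.

\emph{(A)} For $n\geq4$, factorization requires $\Pi^2=\Pi$ at every regular critical point of the warp factor. For $n=3$ it restricts the eigenvalues of $\Pi$ to $0,1,4$.

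\emph{(B)} If the source-free Einstein equations hold at such a point, factorization requires $n\leq5$.

\emph{(C)} Let the warping be constant, and if $n=3$ assume that $\Pi$ has no eigenvalue $4$. Then the mass-changing amplitudes (I)--(III) vanish at all points of $Y$ if and only if (\ref{eq:proj}), (\ref{eq:parallel}) and (\ref{eq:curv}) hold. These conditions imply that the connection (\ref{eq:Lax}) is flat on every classical solution. For $n=5$ and $n=4$ the string equations, to first order in the fermions, are then locally those of $AdS_5\times S^5$ and $AdS_4\times\mathbb{CP}^3$.

We begin by reducing the fermion equations on the GKP string to a simple form. We then compute (I), which gives (A) and (B), and next (II) and (III), which give (C). We end with examples.

\section{String action and near-GKP expansion}

We consider backgrounds with the full AdS symmetry,
\begin{equation}
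ds^2=e^{2A(y)}ds^2_{AdS_n}+ds^2_Y\,,\qquad n\geq3\,.
\end{equation}
The NSNS flux $H$ is an arbitrary closed three-form on $Y$. For $n=3$ it may also contain a term $2h\,\mathrm{vol}_{AdS_3}$. We assume $|h|R<1$, with $R$ the AdS radius, and use units in which $R^{-2}-h^2=1$. For $n>3$ this just says $R=1$. We expand around a point $y_0$ where $dA=0$, and set $A(y_0)=0$.

The RR fields enter through the bispinor \cite{Wtheta}
\begin{align}
\mathcal S_{\rm IIA}&=e^\phi\big(F^{(0)}+\slash\!\!\!\!F^{(2)}\Gamma_{11}+\slash\!\!\!\!F^{(4)}\big)\,,\\
\mathcal S_{\rm IIB}&=-e^\phi\big(i\sigma^2\slash\!\!\!\!F^{(1)}+\sigma^1\slash\!\!\!\!F^{(3)}+\tfrac i2\sigma^2\slash\!\!\!\!F^{(5)}\big)\,,
\end{align}
where $\slash\!\!\!\!F^{(p)}=\frac1{p!}F_{a_1\ldots a_p}\Gamma^{a_1\ldots a_p}$. In conformal gauge the part of the Green-Schwarz Lagrangian quadratic in the two Majorana-Weyl spinors \cite{CLPS,Wtheta} is proportional to
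\begin{equation}
\theta_1\gamma_-\nabla^{(1)}_+\theta_1+\theta_2\gamma_+\nabla^{(2)}_-\theta_2-2\theta_1\gamma_-\mathsf S\gamma_+\theta_2\,.
\end{equation}
Here $\gamma_\pm=\gamma(\partial_\pm X)$ are real symmetric $16\times16$ gamma matrices contracted with $\partial_\pm X$, and $\mathsf S$ is the off-diagonal block of $-\mathcal S/8$. The connections $\nabla^{(1)}$ and $\nabla^{(2)}$ have opposite torsion $\pm H$, and the bosonic equations of motion are $\nabla^{(1)}_+\partial_-X=0$, or equivalently $\nabla^{(2)}_-\partial_+X=0$. The kappa-invariant combinations $\chi_1=\gamma_-\theta_1$ and $\chi_2=\gamma_+\theta_2$ obey
\begin{equation}
\nabla^{(1)}_+\chi_1=\gamma_-\mathsf S\chi_2\,,\qquad
\nabla^{(2)}_-\chi_2=-\gamma_+\mathsf S^T\chi_1\,.
\label{eq:master}
\end{equation}

\emph{Bosons.} Setting $y=y_0$ is a consistent truncation. We describe the motion $x(\sigma)$ in AdS by the standard Pohlmeyer variables \cite{dVS,JJKV,HT}. Write $\partial_\pm x=e^\alpha e_\pm$, where $e_\pm$ are null and $e_+\cdot e_-=-2$. Complete the frame with orthonormal vectors $e_I$, of which $e_1,\ldots,e_{n-2}$ lie in AdS and the rest are tangent to $Y$.

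Let $K_\pm$ be the normal parts of $\nabla_\pm\partial_\pm x$. By the Codazzi equations $K_\pm$ is parallel along $\sigma^\mp$ in the normal bundle, so a conformal transformation sets $|K_\pm|=2$. It will be enough to excite an $AdS_4$ subspace, where
\begin{equation}
K_\pm=\pm2\big(e_1\cos\tfrac\beta2\pm e_2\sin\tfrac\beta2\big)\,.
\end{equation}
The normal connection is then $e_2\cdot\nabla_\pm e_1=\pm\frac12\partial_\pm\beta$, and the Gauss and Ricci equations become
\begin{equation}
\begin{aligned}
\partial_+\partial_-\alpha&=-e^{2\alpha}+e^{-2\alpha}\cos\beta\,,\\
\partial_+\partial_-\beta&=-2e^{-2\alpha}\sin\beta\,.
\end{aligned}
\label{eq:Toda}
\end{equation}
For $n=3$ there is no $\beta$, and $h$ enters the Gauss equation only through $R^{-2}-h^2$.

The long GKP string is the solution $\alpha=\beta=0$. For waves $e^{i(k_+\sigma^++k_-\sigma^-)}$ the mass squared is $k_+k_-$, so $\alpha$ and $\beta$ have the familiar values $4$ and $2$ \cite{FT,AM}. A small displacement in $Y$ obeys
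\begin{equation}
\partial_+\partial_-\delta y+\tilde m^2e^{2\alpha}\delta y=0\,,
\label{eq:y}
\end{equation}
where $\tilde m^2$ runs over the eigenvalues of $2\nabla\nabla A(y_0)$.

\emph{Fermions.} For a vector $v=v^+e_++v^-e_-+v^Ie_I$ we can choose the bases for $\theta_1$ and $\theta_2$ so that $\gamma(v)$ is, respectively,
\begin{equation}
\begin{pmatrix}2v^-&v^1\!+\rho(v)\\ v^1\!-\rho(v)&2v^+\end{pmatrix},\
\begin{pmatrix}2v^+&v^1\!+\rho'(v)\\ v^1\!-\rho'(v)&2v^-\end{pmatrix}.
\label{eq:gamma}
\end{equation}
Here $\rho(v)=\sum_{I=2}^8v^I\rho_I$, where the $\rho_I$ are anticommuting real antisymmetric $8\times8$ matrices with $\rho_I^2=-1$. The same holds for $\rho'$. This form covers both type IIA and type IIB.

The action of the AdS Lorentz group is read off from (\ref{eq:gamma}). Boosts are diagonal. The null rotation $e_1\to e_1+te_-$, which fixes $e_-$, acts on $\chi_1$ by $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and on $\chi_2$ by the transposed matrix. The one fixing $e_+$ acts with the roles exchanged. A rotation by $\vartheta$ in the $(1,I)$-plane acts on the upper blocks by $e^{\vartheta\rho_I/2}$ and $e^{\vartheta\rho'_I/2}$. Invariance of $\chi_1^T\mathsf S\chi_2$ therefore gives
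\begin{equation}
\mathsf S=\tfrac12\begin{pmatrix}M&0\\0&-M\end{pmatrix},\quad
\rho_IM=M\rho_I'\ \ (2\leq I\leq n-2)\,,
\label{eq:M}
\end{equation}
for a real $8\times8$ matrix $M(y)$.

Write $\chi_i=e^{\alpha/2}(\psi_i,\xi_i)$ for $i=1,2$. When $y=y_0$ the lower components $\xi_i$ vanish, so the null rotations in $\nabla^{(1)}_+$ and $\nabla^{(2)}_-$ drop out of (\ref{eq:master}). The boost connection, given by $\nabla^{(1)}_+e_-=-\partial_+\alpha\,e_-$ and its mirror image, is cancelled by the factor $e^{\alpha/2}$. The normal connection is removed by $\psi_1\to e^{-\beta\rho_2/4}\psi_1$ and $\psi_2\to e^{\beta\rho'_2/4}\psi_2$. We are left with
\begin{equation}
\begin{aligned}
\partial_+\psi_1&=e^{\alpha+\beta\rho_2/2}M\psi_2\,,\\
\partial_-\psi_2&=-M^Te^{\alpha-\beta\rho_2/2}\psi_1\,.
\end{aligned}
\label{eq:Dirac}
\end{equation}
The fermion masses $m_1,\ldots,m_8$ are thus the singular values of $M$.

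To express them covariantly, let $\mu,\nu$ be AdS tangent indices and define
\begin{equation}
\Pi=\frac1{16n}\,\mathcal S\,\Gamma^\mu\mathcal S\,\Gamma_\mu\,.
\label{eq:Pi}
\end{equation}
Since $\mathcal S$ commutes with $\Gamma_{\mu\nu}$, we have $\mathcal S\Gamma_\mu\mathcal S\Gamma_\nu=16\Pi\,\Gamma_\mu\Gamma_\nu$. Iterating (\ref{eq:master}) in the vacuum then shows that $\Pi$ is the mass-squared operator on $\theta$. Its 32 eigenvalues are the $m_i^2$, each repeated four times.

\emph{Amplitudes.} We extract tree amplitudes from classical solutions \cite{RS}. Take two bosonic waves $E_p=\epsilon_1e^{ip\cdot\sigma}$ and $E_q=\epsilon_2e^{iq\cdot\sigma}$ with $\epsilon_1^2=\epsilon_2^2=0$. In this background solve the linear fermion equation, starting from a wave of momentum $k$. The coefficient of $\epsilon_1\epsilon_2$ has a pole where $k'=k+p+q$ reaches a mass shell. Its residue $J$ is the amplitude, up to non-zero factors for the external legs.

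The vanishing of $J$ does not depend on our gauge. To pass to a physical gauge one reconstructs $x$ from $\alpha$ and $\beta$, changes coordinates and rotates the frame. Each step inverts constant-coefficient operators acting on the bosonic waves alone. For generic $p,q$ these steps are regular, and they can neither create nor remove a pole in $k'$. Moreover $\alpha$ and $\beta$ are determined by the second fundamental form, so a non-zero wave in them is a non-zero transverse displacement.

\section{Tree-level scattering of AdS bosons}

By (\ref{eq:Dirac}) massless fermions are not produced from $\alpha$ and $\beta$. For a massive one, take $\psi_1$ to be an eigenvector of $MM^T$ with eigenvalue $m^2$ and, if $n\geq4$, of $\rho_2$ with eigenvalue $i$. Eliminating $\psi_2$ gives the case $\ell=1$ of
\begin{equation}
(\partial_+\partial_-+m^2)\psi=\ell\,\partial_-f\,\partial_+\psi-m^2(e^{2\alpha}-1)\psi\,,
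\label{eq:second}
\end{equation}
where $f=\alpha+\frac i2\beta$. The case $\ell=0$, with $m\to\tilde m$, is (\ref{eq:y}).

For two $\alpha$-waves (\ref{eq:Toda}) is solved by $\alpha=E_p+E_q$. For two $\beta$-waves it is solved by $\frac i2\beta=E_p+E_q$ and $\alpha=4E_pE_q/(4-s)$, where $s=(p+q)_+(p+q)_-$. In both cases
\begin{equation}
\begin{aligned}
f&=E_p+E_q+cE_pE_q\,,\\
e^{2\alpha}&=1+2\eta(E_p+E_q)+(4\eta+2c)E_pE_q\,,
\end{aligned}
\end{equation}
with $(\eta,c)=(1,0)$ for $\alpha$ and $(\eta,c)=(0,\frac4{4-s})$ for $\beta$. Inserting $\psi=e^{ik\cdot\sigma}(1+c_pE_p+c_qE_q+\ldots)$ in (\ref{eq:second}) we find
\begin{align}
c_p={}&-\frac{\ell p_-k_++2\eta m^2}{\Delta_p}\,,
\label{eq:cp}\\
J={}&-\Big[\big(\ell q_-(k+p)_++2\eta m^2\big)c_p+(p\leftrightarrow q)\Big]\nonumber\\
&-\ell c\,(p+q)_-k_+-(4\eta+2c)m^2\,,
\label{eq:J}
\end{align}
where $\Delta_p=m^2-(k+p)_+(k+p)_-$.

Let $b=4$ or $2$ be the mass squared of the incoming bosons. For pair production in the center-of-mass frame we put $s=W^2$ and
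\begin{equation}
p_\pm=q_\mp=\tfrac12(W\pm u)\,,\qquad k_\pm=-\tfrac12(W\pm v)\,,
\end{equation}
with $u^2=s-4b$ and $v^2=s-4m^2$. Then $\Delta_{p,q}=m^2+\frac14(v\mp u)^2$, and
\begin{equation}
\begin{gathered}
\Delta_p+\Delta_q=s-2b\,,\qquad\Delta_q-\Delta_p=uv\,,\\
\Delta_p\Delta_q=b^2+m^2u^2\,.
\end{gathered}
\label{eq:Delta}
\end{equation}

Take first $\ell=1$. For $\alpha$-waves set $N_{p,q}=\frac14(W+v)(W-2v\pm u)$. Then $p_-k_++2m^2=N_p$ and $q_-(k+p)_++2m^2=\Delta_p+N_p$, so that
\begin{equation}
J=N_p+N_q+\frac{N_p^2}{\Delta_p}+\frac{N_q^2}{\Delta_q}-4m^2\,.
\end{equation}
For $\beta$-waves the first line of (\ref{eq:J}) equals $2v(W+v)/\Delta_p\Delta_q$ and the second equals $\frac c2v(W+v)$. Using (\ref{eq:Delta}) we obtain
\begin{align}
J_{\alpha\alpha\to\theta\theta}&=\frac{8v(W+v)\,(1-m^2)}{16+m^2(s-16)}\,,
\label{eq:Ja}\\
J_{\beta\beta\to\theta\theta}&=\frac{2v(W+v)(s-8)\,(1-m^2)}{(s-4)\big(4+m^2(s-8)\big)}\,.
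\label{eq:Jb}
\end{align}
These hold at all energies. The first amplitude must vanish unless $m^2=4$, and the second unless $m^2=2$. For $n=3$ only the first is available, and it gives $m^2\in\{0,1,4\}$. For $n\geq4$ the two together leave only $m=0$ and $m=1$, that is
\begin{equation}
\boxed{\Pi^2=\Pi\,.}
\label{eq:proj}
\end{equation}
This proves (A).

The condition is closely tied to supersymmetry. For constant $A$ and $h=0$ the Killing spinor derivative along AdS is $\mathcal D_\mu=\nabla_\mu+\frac18\mathcal S\Gamma_\mu$, and $[\mathcal D_\mu,\mathcal D_\nu]=\frac12(\Pi-1)\Gamma_{\mu\nu}$. Every massive fermion must therefore satisfy the AdS part of the Killing spinor integrability condition. This is a precise version of the expectation, expressed in \cite{W1,W2}, that integrability needs some form of supersymmetry.

Setting $\ell=0$ in (\ref{eq:J}) gives
\begin{equation}
J_{\alpha\alpha\to yy}=\frac{32\tilde m^2(\tilde m^2-2)}{16+\tilde m^2(s-16)}\,,\quad
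J_{\beta\beta\to yy}=\frac{8\tilde m^2}{s-4}\,.
\end{equation}
For $n\geq4$ this requires $\tilde m^2\in\{0,2\}$, which is the result of \cite{W3}. Let $\kappa$ be the number of internal bosons with $\tilde m^2=2$.

Kappa symmetry of the string requires the source-free Einstein equation \cite{WT}
\begin{equation}
R_{ab}+2\nabla_a\nabla_b\phi-\tfrac14H_{acd}H_b{}^{cd}
=-\tfrac1{128}\mathrm{Tr}(\mathcal S\Gamma_a\mathcal S\Gamma_b)\,.
\end{equation}
At $y_0$ we have $\nabla_\mu\nabla_\nu\phi=0$, and the AdS components of the left-hand side are $-(n-1+\nabla^2A)\eta_{\mu\nu}$. Those of the right-hand side are $-\frac18\mathrm{Tr}\,\Pi\,\eta_{\mu\nu}$. This gives the usual mass sum rule (cf.\ \cite{DGT})
\begin{equation}
\sum_{i=1}^8m_i^2=2(n-1)+\sum\tilde m^2\,.
\label{eq:sum}
\end{equation}
For $n\geq4$ the left-hand side now counts the massive fermions, of which there are at most eight. Hence
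\begin{equation}
\boxed{\mathrm{rank}\,M=2(n+\kappa-1)\,,\qquad n+\kappa\leq5\,.}
\label{eq:rank}
\end{equation}
This proves (B). A regular critical point always exists if the warping is constant, or if the background is smooth and $Y$ is compact.

\section{Tree-level scattering of internal bosons}

From now on $A$ is constant. Every point of $Y$ then defines a vacuum, and all internal bosons are massless. For $n=3$ the sum rule leaves one alternative to (\ref{eq:proj}), namely one fermion of mass 2 and seven massless ones. We set this case aside.

The matrices $P_1=MM^T$ and $P_2=M^TM$ are then projectors of constant rank $2(n-1)$. The matrix $M$ maps the image of $P_2$ isometrically onto the image $V$ of $P_1$, which is a vector bundle over $Y$. We write $j_\pm=\partial_\pm y$, and when $\nabla^{(i)}$ acts on $\psi_i$ it denotes the connection on $Y$. In the backgrounds used below each of $j_\pm$ is proportional to one nilpotent parameter. Thus $j_\pm^2=0$, and the Virasoro constraints do not disturb the motion in AdS.

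\emph{Process (II).} Take an $\alpha$-wave $E_p$ together with the wave $y=y_0+\hat yE_q$, where $q_-=0$. Since $j_-=0$, the first equation in (\ref{eq:master}) still reads $\nabla^{(1)}_+\psi_1=e^\alpha M\psi_2$. The massless component $\psi^0=(1-P_1)\psi_1$ therefore obeys
\begin{equation}
\nabla^{(1)}_+\psi^0=-\big(\nabla^{(1)}_+P_1\big)\psi_1\,.
\end{equation}
Start from a massive fermion with polarization $\zeta\in V$. The mass shell of $\psi^0$ is $k'_+=0$, and the residue there is proportional to $q_+c_p(\nabla^{(1)}_{\hat y}P_1)\zeta$. The factor $c_p$ is given in (\ref{eq:cp}) and is generically non-zero.

The amplitude thus vanishes for all $\hat y$ and $\zeta$ exactly when $(\nabla^{(1)}P_1)P_1=0$. For a symmetric projector this is equivalent to $\nabla^{(1)}P_1=0$. Adding the mirror process, we find
\begin{equation}
\boxed{\nabla^{(1)}P_1=0\,,\qquad\nabla^{(2)}P_2=0\,.}
\label{eq:parallel}
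\end{equation}

Given (\ref{eq:parallel}), we can define the following operators on $V$ along any worldsheet:
\begin{equation}
\begin{aligned}
D_+&=\nabla^{(1)}_+\,,& a_-&=-\tfrac12P_1\rho(j_-)P_1\,,\\
D_-&=M\nabla^{(2)}_-M^T\,,& a_+&=\tfrac12M\rho'(j_+)M^T\,.
\end{aligned}
\label{eq:Da}
\end{equation}
The equations of motion on $Y$, together with (\ref{eq:parallel}), imply
\begin{equation}
D_+a_-=0\,,\qquad D_-a_+=0\,.
\label{eq:cons}
\end{equation}
Let $\mathcal F=[D_+,D_-]$. Let $T=M\nabla^{(2)}M^T-\nabla^{(1)}$ be the difference of the two connections on $V$, and let $F^{(1)}$ be the curvature of $\nabla^{(1)}$ on $V$. Writing $D_-=\nabla^{(1)}_-+T(j_-)$ and using $\nabla^{(1)}_+j_-=0$, we get on shell
\begin{equation}
\mathcal F+[a_+,a_-]=\mathcal R_{a'b'}(y)\,j_+^{a'}j_-^{b'}\,,
\label{eq:FR}
\end{equation}
where $a',b'$ are tangent to $Y$ and
\begin{equation}
\mathcal R_{a'b'}=F^{(1)}_{a'b'}+\nabla^{(1)}_{a'}T_{b'}
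-\tfrac14\big[M\rho'_{a'}M^T,P_1\rho_{b'}P_1\big]\,.
\end{equation}
This is a tensor built from the metric and the fluxes alone.

\emph{Process (III).} Now take $\alpha=\beta=0$ and two internal waves with momenta $(p_+,0)$ and $(0,q_-)$. Then $j_+\propto\epsilon_1$ and $j_-\propto\epsilon_2$. Put $r_-=\frac12\rho(j_-)$ and $r_+=\frac12\rho'(j_+)$. Because $\chi_1$ lies in the image of $\gamma(e_-+j_-)$, we have $\xi_1=-r_-\psi_1$. Likewise $\xi_2=-r_+\psi_2$.

The null rotations now contribute, since the vacuum has $\nabla^{(1)}_+e_1=e_-$ and $\nabla^{(2)}_-e_1=-e_+$. With (\ref{eq:gamma}) and (\ref{eq:M}) the upper components of (\ref{eq:master}) become
\begin{equation}
\begin{aligned}
(\nabla^{(1)}_+-r_-)\psi_1&=(M+r_-Mr_+)\psi_2\,,\\
(\nabla^{(2)}_-+r_+)\psi_2&=-(M^T+r_+M^Tr_-)\psi_1\,.
\end{aligned}
\end{equation}
We again start from a massive fermion. By (\ref{eq:parallel}) the massless part of $\psi_1$ is proportional to $\epsilon_2$. It feeds back into the massive components only through $r_-$, so it drops out. The same argument applies to $\psi_2$. For the massive parts $\psi=P_1\psi_1$ and $\tilde\psi=M\psi_2$ we are left with
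\begin{equation}
\begin{aligned}
(D_++a_-)\psi&=(1-a_-a_+)\tilde\psi\,,\\
(D_-+a_+)\tilde\psi&=-(1-a_+a_-)\psi\,.
\end{aligned}
\end{equation}

By (\ref{eq:FR}) the curvature has the form $\mathcal F=\mathcal F_0E_pE_q$. We may therefore choose a frame of $V$ in which $D_+=\partial_+$ and $D_-=\partial_-+\mathcal F/(ip_+)$. In this frame (\ref{eq:cons}) gives $a_+=BE_p$ and $a_-=CE_q$ with constant matrices $B$ and $C$. Eliminating $\tilde\psi$,
\begin{multline}
(D_-+a_+)(1+a_-a_+)(\partial_++a_-)\psi\\+(1-a_+a_-)\psi=0\,.
\end{multline}
For $\psi=e^{ik\cdot\sigma}(\zeta+\zeta_pE_p+\zeta_qE_q+\ldots)$ with $k_+k_-=1$, the first-order terms give
\begin{equation}
\zeta_p=\frac{ik_+}{k_-p_+}B\zeta\,,\qquad
\zeta_q=\frac{ik'_-}{k_+q_-}C\zeta\,.
\end{equation}
At order $\epsilon_1\epsilon_2$ the residue is
\begin{equation}
J=ik'_-C\zeta_p+ik_+B\zeta_q+\frac{k_+}{p_+}\mathcal F_0\zeta-k_+k'_-CB\zeta\,.
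\end{equation}
The mass-shell condition $k'_+k'_-=1$ implies $k'_-/q_-=-k_+/p_+$ and $k'_-(k_-^{-1}+p_+)=1$. Hence
\begin{equation}
J_{yy\to\theta\theta}=\frac{k_+}{p_+}\big(\mathcal F_0+[B,C]\big)\zeta\,.
\end{equation}
The amplitude is the tensor in (\ref{eq:FR}), contracted with the polarizations of the two bosons. It vanishes in every vacuum if and only if
\begin{equation}
\boxed{\mathcal R_{a'b'}=0\,.}
\label{eq:curv}
\end{equation}

\emph{The Lax connection.} Equations (\ref{eq:cons}) and (\ref{eq:FR}) hold for arbitrary solutions, and not only for small waves. Together with (\ref{eq:curv}) they give
\begin{equation}
\big[D_++za_+\,,\,D_-+z^{-1}a_-\big]=0
\label{eq:Lax}
\end{equation}
for all values of the spectral parameter $z$. The AdS factor has its usual Lax connection.

For $n=4,5$ we can identify (\ref{eq:Lax}). In (\ref{eq:master}) the quantities $j_-$ and $\nabla^{(1)}$ are referred only to the frame of $Y$ used for $\theta_1$, while $j_+$ and $\nabla^{(2)}$ are referred only to the frame used for $\theta_2$. The two frames can be rotated and reflected independently. We use this to set $\rho'_I=\rho_I$ along AdS and $\rho'_{a'}=-\rho_{a'}$ along $Y$.

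For $n=5$, (\ref{eq:M}) and (\ref{eq:rank}) say that $M$ is orthogonal and commutes with $\rho_2$ and $\rho_3$. It is thus an element of $Sp(2)=Spin(5)$, and a rotation of one frame sets $M=1$. For $n=4$, $M$ is a rank-three partial isometry of $\mathbb C^4$, with complex structure $\rho_2$. A rotation in $Spin(6)^2=SU(4)^2$ sets $M=\mathrm{diag}(1,1,1,0)$.

In both cases $M=P$ is now a constant projector and $a_\pm=-\frac12P\rho(j_\pm)P$. The connection $D_\pm$ takes values in $\mathfrak k=\mathfrak{so}(5)$ or $\mathfrak u(3)$. The map $j\mapsto P\rho(j)P$ is an isomorphism onto the complement of $\mathfrak k$ in $\mathfrak{so}(6)$; for $n=4$ it is the identification $\mathbb R^6\cong\Lambda^2\mathbb C^3$. So (\ref{eq:Lax}) is equivalent to the full equations of motion on $Y$, and it is the symmetric space Lax connection \cite{EF} of $S^5$ or $\mathbb{CP}^3$. Integrating it at $z=1$ gives, locally, a solution on $S^5$ or $\mathbb{CP}^3$ with the same $D_\pm$, the same frame components of $j_\pm$, and hence the same stress tensor.

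Apart from the motion in AdS, (\ref{eq:master}) depends only on $j_\pm$, $M$, $\nabla^{(1)}_+$ and $\nabla^{(2)}_-$. The last two are fixed by $D_\pm$. For $n=4$ this is because an element of $\mathfrak{su}(4)$ that commutes with $P$ is determined by its $\mathfrak u(3)$ block. In $AdS_5\times S^5$ and $AdS_4\times\mathbb{CP}^3$ the bispinor is proportional to the AdS volume element times the projector onto Killing spinors \cite{Wiso}, which is $M=P$ in the present conventions. The fermion equations are therefore mapped to those of these two backgrounds, including the equations of the massless fermions. This completes the proof of (C).

\section{Examples}

\noindent\textbf{The examples of \cite{W1}.} Inserting the bispinors given there in (\ref{eq:Pi}) recovers the conclusions of that paper without any choice of geodesic. For $AdS_3\times S^3\times S^3\times S^1$, $\Pi$ is a projector of rank 16. For $AdS_3\times S^3\times S^2\times H^2$, with flux parameters $f_3$ and $f_4$,
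\begin{equation}
m^2=\frac{(f_3\pm f_4)^2}{2(f_3^2+f_4^2)}\,,
\end{equation}
which is allowed only if $f_3=\pm f_4$. For $AdS_4\times S^3\times S^3$ one has $\mathcal S=\sqrt2(1-\sqrt5\,\Gamma^{0123})$ and $\Pi=\frac34$, which is excluded.

\vspace{.2cm}
\noindent\textbf{Massive IIA $\mathbf{AdS_4}$ vacua.} The $\mathcal N=1$ vacua with $SU(3)$ structure $(\mathcal J,\Omega)$ \cite{LT} include the $\mathbb{CP}^3$ family of \cite{Tom}. They have $H\propto F^{(0)}\mathrm{Re}\,\Omega$, with legs in every internal direction, so the condition of \cite{W1} does not apply. The warp factor is constant, $F^{(2)}$ is of type $(1,1)$, and \cite{KLT}
\begin{equation}
F^{(4)}=f_0\,\mathrm{vol}_{AdS_4}+\tfrac3{10}F^{(0)}\mathcal J\wedge\mathcal J\,.
\end{equation}
On a joint eigenspace of $\Gamma_{11}$ and $\Gamma^{0123}$, the matrix $\mathcal S$ preserves the splitting $\mathbf4=\mathbf1+\mathbf3$ of internal spinors. The terms in $F^{(2)}$ and $f_0$ are anti-Hermitian. The Hermitian part is $-\frac45e^\phi F^{(0)}$ on the singlet and $\frac85e^\phi F^{(0)}$ on the triplet.

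If $F^{(0)}\neq0$, each block has a definite Hermitian part and is invertible. All eight fermions are then massive, whereas (\ref{eq:rank}) requires six. Scattering therefore fails to factorize on every source-free vacuum of this class with non-zero Romans mass.

\vspace{.2cm}
\noindent$\mathbf{AdS_5\times Y}$. For a Freund-Rubin solution with any Einstein manifold $Y$ we have $\Pi=1$, $H=0$ and $T=0$. The condition of \cite{W1} is empty here. Condition (\ref{eq:curv}) says that the spinor curvature of $Y$ is $-\frac14[\rho_{a'},\rho_{b'}]$, which is that of the unit sphere. So $AdS_5\times S^5$ passes, which checks our signs and normalization, and any $Y$ not locally isometric to $S^5$ fails. The symmetric spaces $SU(3)/SO(3)$ and $S^3\times S^2$ were excluded in \cite{W2}.

\vspace{.2cm}
\noindent\textbf{$\mathbf{AdS_6}$ and $\mathbf{AdS_7}$.} The solutions of \cite{IS} include products of $AdS_6$, a constant-curvature surface and the $\lambda$-deformed $SU(2)/U(1)$ model. Their bosonic string is integrable and their warp factor is constant, so the warp factor condition of \cite{W3} is satisfied. By (B), factorization fails once the fermions are included.

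The absence of sources matters in (B). In the unwarped $AdS_7$ background of \cite{FNG}, which has smeared D8-branes, the zero-form and two-form contribute $\cos^2\varphi/(1+\sin^2\varphi)$ and $2\sin^2\varphi/(1+\sin^2\varphi)$ to $\Pi$, where $\varphi$ is the angle along the interval. Thus $\Pi=1$. This background satisfies (\ref{eq:proj}), and its sources violate (\ref{eq:sum}).

\section{Conclusions}

On the GKP string, factorization reduces to the algebraic condition $\Pi^2=\Pi$ on the RR fluxes, which can be tested at a single point. With Einstein's equations it explains why no integrable $AdS_6$ or $AdS_7$ background is known. For unwarped $AdS_4$ and $AdS_5$, two further amplitudes are enough to produce a Lax pair. Geometric conditions for Lax pairs have been studied before \cite{Mohammedi}, and for symmetric spaces they were derived from supersymmetry \cite{Wsym}. Here they follow from scattering, with no symmetry assumed on $Y$.

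Several cases remain open. Our vacuum does not exist for $AdS_2$, for $AdS_3$ with pure NSNS flux, or when the warp factor has no regular critical point. For $AdS_3$ we have not excluded fermions of mass 2, and (\ref{eq:Lax}) does not capture the internal directions on which $a_\pm$ vanishes. We have also not treated the terms in the equations of motion of second and higher order in $\theta$.

It is natural to ask whether the unwarped $AdS_5$ solutions of (\ref{eq:proj}) and (\ref{eq:curv}) are exactly the T-duals and deformed T-duals \cite{HT2,BW} of $AdS_5\times S^5$ along the sphere. If so, integrability to all orders in the fermions would follow from a few two-to-two amplitudes.

\end{document}
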